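\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb, dsfont, mathrsfs}
\usepackage[hmarginratio=1:1,textwidth=6truein]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\domD}{\mathscr{D}^N_{\alpha,R}}
\newcommand{\eSR}{e_{\mathrm{SR}}}
\newcommand{\eLR}{e_{\mathrm{LR}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\title[Exclusion bounds for extended anyons: a short proof]{A short proof of the exclusion bounds for extended anyons}
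\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larson and Lundholm proved a local many-body Hardy inequality for anyons whose magnetic flux is spread over disks, together with lower bounds for the energy of the homogeneous gas at all values of the parameters. We give a short, self-contained proof of both theorems. The main step is to bound the set of radii at which the flux enclosed by a pair of particles is close to an even integer. This is done by comparing the flux profile of a disk with a semicircle and integrating over level sets. The proof also gives a larger Hardy constant, and a smaller error term for the ideal gas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

When two identical particles in the plane are exchanged, their wave function may acquire an arbitrary phase $e^{i\pi\alpha}$ \cite{LeiMyr,GolMenSha,Wilczek}. Such particles, called anyons, can be described as bosons that each carry a magnetic flux $2\pi\alpha$. They are \emph{ideal} if the flux sits at a point, and \emph{extended} if it is spread over a disk of radius $R>0$. We refer to \cite{Lundholm} for a survey.

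To bound the energy of an anyon gas from below, one has to extract a repulsion from this magnetic interaction. Lundholm and Solovej \cite{LunSol13} did so in the ideal case. Two particles that are exchanged around $p$ others see the normalized flux $(2p+1)\alpha$, and their relative angular momentum can cancel only an even integer. This leads to a Hardy inequality for $N$ particles whose strength is governed by
\begin{equation}\label{eq:alphaN}
	\alpha_N := \min_{p\in\{0,\ldots,N-2\}} \dist\bigl((2p+1)\alpha, 2\Z\bigr),
	\qquad \alpha_* := \inf_{N\ge2}\alpha_N .
\end{equation}
Note that $0\le\alpha_*\le\alpha_N\le1$. For extended anyons the enclosed flux varies continuously with the distance between the two particles, and it may cross the even integers arbitrarily often. Larson and Lundholm \cite{LarLun} showed that a Hardy inequality holds nevertheless, uniformly in the positions of the other particles, and they used it to bound the energy of the gas. Controlling the crossings takes up the largest part of their proof.

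Several related results have appeared since. Lundholm and Seiringer \cite{LunSei} bounded the energy of the ideal gas in terms of $\alpha_2$ instead of $\alpha_*$, with a smaller leading constant. Lundholm and Qvarfordt \cite{LunQva} treated ideal non-abelian anyons. Building on \cite{LarLun,LunSei}, Girardot and Rougerie \cite{GirRou} proved a Lieb--Thirring inequality for extended anyons based on fermions. Hardy inequalities on the whole plane were obtained by isolating pairs of particles, by Rougerie and Yang \cite{RouYan} for $R=0$ and by Lee and Triay \cite{LeeTri} for $R>0$ and $|\alpha|<1/2$. Their constants are of order $N^{-2}$ at fixed $\alpha$, whereas the application to the gas uses the order $N^{-1}$. We know of no proof of the inequality of \cite{LarLun} for $R>0$ other than the original one.

Here we give a short proof of the two main results of \cite{LarLun}, Theorems~1.3 and~1.5 of that paper. No result of \cite{LarLun} is assumed.

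\subsection{The model}\label{sec:model}

Let $\alpha\in\R$ and $R\ge0$. We write $(x,y)^\perp=(-y,x)$, and $B_R(\bx)$ for the open disk of radius $R$ about $\bx$. The vector potential
$$
	\bA_0(\bx) := \frac{\bx^\perp}{\max\{|\bx|,R\}^2}
$$
is odd. Its curl is $2R^{-2}\1_{B_R(0)}$ if $R>0$, and $2\pi\delta_0$ if $R=0$. The momenta and the kinetic energy of $N$ anyons at $\bx_1,\ldots,\bx_N\in\R^2$ are
$$
	D_j := -i\nabla_j+\alpha\sum_{k\ne j}\bA_0(\bx_j-\bx_k),
	\qquad
	T[\Psi] := \sum_{j=1}^N\int_{\R^{2N}}|D_j\Psi|^2 .
$$
The form domain $\domD$ consists of the permutation-symmetric $\Psi\in L^2(\R^{2N})$ for which all $D_j\Psi$, taken as distributions away from the diagonals $\bx_k=\bx_l$, are in $L^2$ (cf.\ \cite[Theorem~5]{LunSol14}). Such functions are locally $H^1$ away from the diagonals.

For a pair of particles in an open convex set $\Omega\subseteq\R^2$ we put
$$
	\bX_{jk} := \frac{\bx_j+\bx_k}{2},\qquad
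	\br_{jk} := \frac{\bx_j-\bx_k}{2},\qquad
	r_{jk} := |\br_{jk}|,\qquad
	\delta_{jk} := \dist(\bX_{jk},\partial\Omega).
$$
For $\nu\ge0$ and $0\le\gamma<1$ we define $g(\nu,\gamma)\ge0$ by
\begin{equation}\label{eq:g}
	g(\nu,\gamma)^2 := \inf\biggl\{\int_\gamma^1\Bigl(|v'|^2+\frac{\nu^2}{r^2}|v|^2\Bigr)r\,dr
	\ :\ v\in H^1_\loc(\gamma,1),\ \int_\gamma^1|v|^2r\,dr=1\biggr\}.
\end{equation}
This is the lowest Neumann eigenvalue of the Bessel operator of order $\nu$ on $[\gamma,1]$, and it is non-decreasing in $\nu$. For $\gamma\ge1$ we set $g(\nu,\gamma):=\nu$. Finally, $j_\nu'$ is the first positive zero of $J_\nu'$, where $J_\nu$ is the Bessel function, and $j_0':=0$.

\subsection{Main bounds}\label{sec:bounds}

The first theorem is the local Hardy inequality.

\begin{theorem}[\textbf{Long-range magnetic interaction}]\label{thm:hardy}\mbox{}\\
	Let $\alpha\in\R$, $R\ge0$, $N\ge n\ge1$ and $\kappa\in[0,1)$, and let $\Omega\subseteq\R^2$ be open and convex. Suppose that $0\le c\le\sqrt{\kappa}/40$, or that $R=0$ and $0\le c\le1$. Then for $\Psi\in\domD$ and almost all $\bx_{n+1},\ldots,\bx_N\in\R^2$,
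	\begin{align}
		&\sum_{j=1}^n\int_{\Omega^n}|D_j\Psi|^2-\frac1n\int_{\Omega^n}\biggl|\sum_{j=1}^nD_j\Psi\biggr|^2 \notag\\
		&\qquad\ge \frac1n\sum_{j<k\le n}\int_{\Omega^n}\biggl((1-\kappa)\bigl|\partial_{r_{jk}}|\Psi|\bigr|^2
			+\frac{c^2\alpha_N^2}{r_{jk}^2}\,\1_{A}(\bx_j,\bx_k)\,|\Psi|^2\biggr) \label{eq:hardy1}\\
		&\qquad\ge \frac{1-\kappa}{n}\sum_{j<k\le n}\int_{\Omega^n}
			g\biggl(\frac{c\,\alpha_N}{\sqrt{1-\kappa}},\frac{3R}{\delta_{jk}-3R}\biggr)^{2}\,
			\frac{\1_{A}(\bx_j,\bx_k)}{\delta_{jk}^2}\,|\Psi|^2, \label{eq:hardy2}
	\end{align}
	where $\1_A(\bx_j,\bx_k)$ is the indicator function of $\{3R\le r_{jk}<\delta_{jk}-3R\}$. Moreover,
	\begin{equation}\label{eq:gprops}
		\nu\le g(\nu,\gamma)\le j_\nu',\qquad
		\lim_{\gamma\to0}g(\nu,\gamma)=g(\nu,0)=j_\nu'\ge\sqrt{2\nu},\qquad
		\lim_{\gamma\to1}g(\nu,\gamma)=\nu .
	\end{equation}
\end{theorem}

This contains \cite[Theorem~1.3]{LarLun}, where the constant for $R>0$ is $c=4.7\cdot10^{-4}\kappa/(1+2\kappa)$.

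The second theorem concerns the gas at density $\bar\varrho>0$ in large squares $Q_0$. By scaling, its energy per particle and unit density,
$$
	e(\alpha,\bar\gamma) := \liminf_{\substack{N,\,|Q_0|\to\infty\\ N/|Q_0|=\bar\varrho}}\
	\frac{1}{\bar\varrho N}\inf\Bigl\{T[\Psi] : \Psi\in\domD\cap C_c^\infty(Q_0^N),\ \|\Psi\|_2=1\Bigr\},
$$
depends only on $\alpha$ and on the magnetic filling ratio $\bar\gamma:=R\bar\varrho^{1/2}$. In terms of modified Bessel functions, let $K_\alpha:=xI_0(x)/I_1(x)$ at $x=\sqrt{2|\alpha|}$, with $K_0:=2$. We only need that $K_\alpha\ge2$, which follows from $xI_0(x)-2I_1(x)=xI_2(x)\ge0$. Set
\begin{align*}
	\eSR(\alpha,\bar\gamma) &:= 2\pi\frac{|\alpha|\min\{2(1-\bar\gamma^2/4)^{-1},K_\alpha\}}{K_\alpha+2|\alpha|\ln(2/\bar\gamma)}\,\1_{0<\bar\gamma<2}
		+2\pi|\alpha|\,\1_{\bar\gamma\ge2},\\
	\eLR(\alpha,\bar\gamma) &:= \pi\,g\bigl(\alpha_*/40,\,12\bar\gamma/\sqrt2\bigr)^2\bigl(1-12\bar\gamma/\sqrt2\bigr)_+^3 .
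\end{align*}

\begin{theorem}[\textbf{Bounds for the homogeneous gas}]\label{thm:gas}\mbox{}\\
	There are universal constants $C,C'>0$ such that for all $\alpha\in\R$ and $\bar\gamma\ge0$,
	\begin{equation}\label{eq:gas}
		e(\alpha,\bar\gamma)\ge C\bigl(\eSR(\alpha,\bar\gamma)+\eLR(\alpha,\bar\gamma)\bigr),
	\end{equation}
	and
	\begin{equation}\label{eq:ideal}
		e(\alpha,0)\ge\frac{\pi\alpha_*}{(1+C'\sqrt{\alpha_*})^2}=\pi\alpha_*\bigl(1-O(\alpha_*^{1/2})\bigr).
	\end{equation}
\end{theorem}

This contains \cite[Theorem~1.5]{LarLun}, where the error in \eqref{eq:ideal} is $O(\alpha_*^{1/3})$. As in that statement, the value of $C$ is left unspecified. We do not revisit the further applications in \cite{LarLun}, namely the Lieb--Thirring inequality and the additional asymptotic regimes in its Theorem~6.1.

We keep the outline of \cite{LunSol13,LarLun}: reduce to a radial problem for each pair, and spend some radial kinetic energy to fill in the zeros of the effective potential. The simplification lies in the radial problem. In \cite{LarLun} the exact flux profile of a disk is analyzed through its concavity, and the intervals around the individual zeros are sorted into good and bad ones, which are estimated separately. We observe that the profile agrees with a semicircle up to a factor of two, all the way to the ends of its support. This gives three pointwise inequalities for the flux (Lemma~\ref{lem:flux}). An integration over level sets, which tolerates the factor of two, then treats all zeros at once (Lemma~\ref{lem:sublevel}). In the application to the gas, one use of the Poincar\'e--Sobolev inequality replaces the projection and Temple estimates of \cite{LarLun}, and no scattering lengths are needed.

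Sections~\ref{sec:short} and~\ref{sec:relative} recall the known magnetic inequalities from which we start. Theorem~\ref{thm:hardy} is proved in Section~\ref{sec:long}. We derive exclusion bounds in Section~\ref{sec:exclusion} and Theorem~\ref{thm:gas} in Section~\ref{sec:gas}. The properties of $g$ are verified in the appendix.

\section{Short-range interaction}\label{sec:short}

We use the diamagnetic inequality \cite[Theorem~7.21]{LieLos} in its pointwise form: if $u$ is locally $H^1$, $a$ is real and $\partial$ is a directional derivative, then $\bigl|\partial|u|\bigr|\le|(-i\partial+a)u|$ almost everywhere. In particular,
\begin{equation}\label{eq:dia}
	\bigl|\nabla_j|\Psi|\bigr|\le|D_j\Psi| .
\end{equation}
Next, let $\bA$ be a Lipschitz vector potential on $\R^2$, let $(P_1,P_2)=-i\nabla+\bA$, and let $u\in C_c^\infty(\R^2)$. Integration by parts gives the classical identity
$$
	\|(P_1\pm iP_2)u\|_2^2=\|P_1u\|_2^2+\|P_2u\|_2^2\pm\int_{\R^2}\curl\bA\,|u|^2 .
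$$
The left side is non-negative. Using this in each variable, as in \cite[Lemma~1.1]{LarLun}, we get for $R>0$ and $\Psi\in C_c^\infty(\R^{2N})$ that
\begin{equation}\label{eq:short}
	T[\Psi]\ge\frac{2|\alpha|}{R^2}\sum_{j=1}^N\sum_{k\ne j}\int_{\R^{2N}}\1_{\{|\bx_j-\bx_k|<R\}}\,|\Psi|^2 .
\end{equation}

\section{Relative motion of a pair}\label{sec:relative}

Fix $j<k$, the center of mass $\bX=\bX_{jk}\in\Omega$, and the positions $\bx_l=\bX+\by_l$ of the other $N-2$ particles. We drop the indices $jk$. The relative coordinate $\br$ ranges over the set $\Omega_\bX:=\{\br:\bX\pm\br\in\Omega\}$, which contains $B_\delta(0)$. Let
$$
	F_l(r):=\frac{|B_r(0)\cap B_R(\by_l)|}{\pi R^2}
$$
be the fraction of the flux of particle $l$ within distance $r$ of $\bX$, with $F_l(r):=\1_{\{|\by_l|<r\}}$ if $R=0$. Put
\begin{equation}\label{eq:Phi}
	\Phi(r):=\alpha\Bigl(1+2\sum_{l\ne j,k}F_l(r)\Bigr),\qquad
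	\rho(r):=\dist\bigl(\Phi(r),2\Z\bigr)^2 .
\end{equation}
The next lemma is the argument of Laptev and Weidl \cite{LapWei} in the symmetric form of \cite[Lemma~2]{LunSol13} and \cite[Lemma~3.1]{LarLun}.

\begin{lemma}[Relative Hardy inequality]\label{lem:relative}
	For $\Psi\in\domD$ and almost all $\bX$ and $(\by_l)$,
	$$
		\int_{\Omega_\bX}|(D_j-D_k)\Psi|^2\,d\br
		\ge\int_{\Omega_\bX}\biggl(\bigl|\partial_r|\Psi|\bigr|^2+\1_{\{R<r<\delta\}}\frac{\rho(r)}{r^2}|\Psi|^2\biggr)d\br .
	$$
\end{lemma}

\begin{proof}
	As a function of $\br$, $\Psi$ is even. By Fubini's theorem it is $H^1$ on almost every circle about the origin, and locally $H^1$ on almost every open ray. We have $D_j-D_k=-i\nabla_\br+\ba(\br)$ with the odd vector potential
	$$
		\ba(\br)=2\alpha\bA_0(2\br)+\alpha\sum_{l\ne j,k}\bigl(\bA_0(\br-\by_l)+\bA_0(\br+\by_l)\bigr).
	$$
	The radial component gives the first term, by the diamagnetic inequality. The angular component is $r^{-1}(-i\partial_\varphi+h)\Psi$, where $h:=\br^\perp\cdot\ba$. For fixed $r\in(R,\delta)$ the function $h$ is $\pi$-periodic in the angle $\varphi$, and by Stokes' theorem its mean is $\Phi(r)$. Hence $v:=\Psi\exp\bigl(i\int_0^\varphi(h-\Phi(r))\bigr)$ is $\pi$-periodic, so it has only even Fourier modes. Therefore
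	$$
		\int_0^{2\pi}|(-i\partial_\varphi+h)\Psi|^2\,d\varphi
		=\int_0^{2\pi}|(-i\partial_\varphi+\Phi(r))v|^2\,d\varphi
		\ge\rho(r)\int_0^{2\pi}|\Psi|^2\,d\varphi,
	$$
	and integration in $r$ gives the second term.
\end{proof}

\section{The long-range interaction}\label{sec:long}

If $R=0$, then $\rho\ge\alpha_N^2$ everywhere by \eqref{eq:alphaN}. For $R>0$ we prove the following substitute, which corresponds to \cite[Theorem~4.1]{LarLun}.

\begin{theorem}\label{thm:radial}
	Let $0<6R<L\le\infty$, and let $\rho$ be given by \eqref{eq:Phi} with arbitrary $\by_l\in\R^2$. Then for all $u\in H^1_\loc(0,L)$,
	$$
		\int_{3R}^L\Bigl(|u'|^2+\frac{\rho}{r^2}|u|^2\Bigr)r\,dr
		\ge\frac{\alpha_N^2}{40^2}\int_{3R}^{L-3R}\frac{|u|^2}{r}\,dr .
	$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
	We integrate the identity
	$$
		\sum_{j=1}^n|D_j\Psi|^2-\frac1n\biggl|\sum_{j=1}^nD_j\Psi\biggr|^2=\frac1n\sum_{j<k\le n}|(D_j-D_k)\Psi|^2
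	$$
	over $\Omega^n$ and apply Lemma~\ref{lem:relative} to each pair. For $R=0$ this already gives \eqref{eq:hardy1}. For $R>0$ we keep a fraction $1-\kappa$ of the radial term. Where $\delta>6R$, we bound the remainder on each ray by $\kappa$ times the inequality of Theorem~\ref{thm:radial}, with $u=|\Psi|$ and $L=\delta$. Elsewhere $\1_A=0$. This proves \eqref{eq:hardy1}.

	To get \eqref{eq:hardy2}, restrict each ray to $(3R,\delta-3R)$, rescale it by $\delta-3R$, and use \eqref{eq:g} and $(\delta-3R)^{-2}\ge\delta^{-2}$. (If $\Omega=\R^2$, then $\delta=\infty$ and the expression in \eqref{eq:hardy2} is zero.) The properties \eqref{eq:gprops} are proved in Proposition~\ref{prop:g}.
\end{proof}

It remains to prove Theorem~\ref{thm:radial}. The statement is invariant under scaling and under $\alpha\mapsto-\alpha$, and it is trivial if $\alpha_N=0$. For the rest of this section we therefore assume that $R=1$, $\alpha>0$ and $\alpha_N>0$.

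\subsection{Comparison with a semicircle}

Let
$$
	\sigma(x):=\sqrt{(1-x^2)_+}\,,\qquad w(r):=2\alpha\sum_{l\ne j,k}\sigma(r-|\by_l|).
$$
The next lemma says that $w$ measures the speed of the flux, that it has no narrow peaks, and that the flux cannot be slow when it is near an even integer.

\begin{lemma}[Speed of the flux]\label{lem:flux}
	For $r\ge3$ we have
	\begin{align}
		\tfrac12w(r)&\le\Phi'(r)\le w(r), \label{eq:speed}\\
		w(r)&\le w(s)+w(t)\qquad\text{whenever } s\le r\le t\le s+1, \label{eq:shape}\\
		\alpha_N&\le\dist\bigl(\Phi(r),2\Z\bigr)+w(r). \label{eq:moving}
	\end{align}
\end{lemma}

Inequality \eqref{eq:shape} is the semicircle version of the shape lemma \cite[Lemma~4.9]{LarLun}. It is mentioned as the limiting case $r\to\infty$ in \cite[Remark~4.10]{LarLun}. Because of \eqref{eq:speed}, this easy case is all we need.

\begin{proof}
	Consider one particle, and write $F=F_l$ and $d=|\by_l|$. Then $\pi F'(r)$ is the length of the arc $\partial B_r(0)\cap B_1(\by_l)$. We claim that
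	\begin{equation}\label{eq:semicircle}
		\tfrac12\sigma(r-d)\le F'(r)\le\sigma(r-d)\qquad\text{for } r\ge2 .
	\end{equation}
	If $|r-d|\ge1$, all three terms vanish. Otherwise $d>1$ and $2/3<r/d<2$. The point of $\partial B_r(0)$ at angle $\varphi$ from the direction of $\by_l$ has squared distance $(r-d)^2+4rd\sin^2(\varphi/2)$ from $\by_l$. So the arc is given by $|\varphi|<2\theta$, where $\sin\theta=\sigma(r-d)/(2\sqrt{rd})\le1/2$. Thus $1\le\theta/\sin\theta\le\pi/3$, and
	$$
		F'(r)=\frac{4r\theta}{\pi}=\frac2\pi\sqrt{\frac rd}\;\frac{\theta}{\sin\theta}\;\sigma(r-d).
	$$
	The coefficient of $\sigma(r-d)$ lies between $\frac2\pi\sqrt{2/3}>\frac12$ and $\frac23\sqrt2<1$. This proves \eqref{eq:semicircle}, and summing over $l$ gives \eqref{eq:speed}.

	It suffices to check \eqref{eq:shape} for $\sigma$ in place of $w$, for all real $s\le r\le t\le s+1$. If $0\notin(s,t)$, then $\sigma$ is monotone on $[s,t]$. Otherwise $|s|+|t|\le1$, and $\sigma(x)\ge1-|x|$ gives $\sigma(s)+\sigma(t)\ge1\ge\sigma(r)$.

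	Finally, let $r\ge3$. If $d\ge r$, then $F(r-1)=0$, and $F'\le\sigma(r-d)$ on $[r-1,r]$ by \eqref{eq:semicircle}. Hence $F(r)\le\sigma(r-d)$. If $d<r$, then $F(r+1)=1$, and in the same way $1-F(r)\le\sigma(r-d)$. With $p:=\#\{l:|\by_l|<r\}\le N-2$ it follows that $|\Phi(r)-(2p+1)\alpha|\le w(r)$, which implies \eqref{eq:moving}.
\end{proof}

\subsection{A sublevel set estimate}

The following bound is in the spirit of van der Corput's first-derivative test (see \cite[Chapter~VIII]{Stein}), with \eqref{eq:shape} in place of the usual monotonicity of $\Phi'$.

\begin{lemma}[Sublevel sets]\label{lem:sublevel}
	Let $I\subset[3,\infty)$ be a closed interval of length one, and let $0<\eps<\alpha_N$. Then the set $E:=\{r\in I:\dist(\Phi(r),2\Z)<\eps\}$ satisfies
	$$
		|E|\le4\eps+\frac{4\eps}{\alpha_N-\eps}.
	$$
\end{lemma}

\begin{proof}
	For $\tau>0$ let $U_\tau:=\{r\in I:w(r)\le\tau\}$, and let $H$ be its convex hull. By \eqref{eq:shape} we have $H\subseteq U_{2\tau}$. In any interval of length $\ell$, the points within $\eps$ of $2\Z$ have measure at most $\eps(\ell+2)$. We apply this to the interval $\Phi(H)$. Since $\Phi$ is non-decreasing and absolutely continuous, a change of variables and \eqref{eq:speed} give
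	$$
		\frac12\int_{E\cap U_\tau}w
		\le\int_{E\cap H}\Phi'
		\le\eps\biggl(\int_H\Phi'+2\biggr)
		\le\eps\biggl(\int_{U_{2\tau}}w+2\biggr).
	$$
	Now integrate against $\tau^{-2}\,d\tau$ over $\tau>\lambda:=\alpha_N-\eps$. By Fubini's theorem,
	$$
		\frac12\int_E\frac{w}{\max\{w,\lambda\}}
		\le\eps\int_I\frac{w}{\max\{w/2,\lambda\}}+\frac{2\eps}{\lambda}
		\le2\eps+\frac{2\eps}{\lambda}.
	$$
	By \eqref{eq:moving} we have $w>\lambda$ on $E$, so the left side equals $|E|/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radial}}

Let $I=[r_0,r_0+1]\subset[3,L)$ and take $\eps=\alpha_N/17$ in Lemma~\ref{lem:sublevel}. Then $|E|\le\frac4{17}+\frac14<\frac12$, and $\rho\ge\alpha_N^2/17^2$ on $I\setminus E$. For $r,s\in I$ we have
$$
	|u(r)|^2\le2|u(s)|^2+2\int_I|u'|^2 .
$$
Averaging over $s\in I\setminus E$ and using $\alpha_N\le1$, we get
$$
	\alpha_N^2\sup_I|u|^2\le4\cdot17^2\int_I\rho|u|^2+2\int_I|u'|^2 .
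$$
On $I$ we have $1/r\le1/r_0\le4/(3r)$ and $2/r_0\le r$. Since $\frac43\cdot4\cdot17^2<40^2$, it follows that
$$
	\alpha_N^2\int_I\frac{|u|^2}{r}\,dr\le\frac{\alpha_N^2}{r_0}\sup_I|u|^2
	\le40^2\int_I\Bigl(|u'|^2+\frac{\rho}{r^2}|u|^2\Bigr)r\,dr .
$$
Summing over the integers $r_0$ with $3\le r_0<L-3$ proves the theorem. \qed

\section{Local exclusion}\label{sec:exclusion}

We now count particles in boxes, following the method of Dyson and Lenard \cite{DysLen} as used in \cite{LunSol13,LarLun}. Throughout this section, $\Psi\in\domD\cap C_c^\infty(Q_0^N)$ is normalized, and $Q_0$ is covered up to a null set by $M$ disjoint open unit squares $Q$. The number of particles in $Q$ is denoted by $n_Q$, so that $\sum_Qn_Q=N$ almost everywhere on $Q_0^N$.

\subsection{Short-range exclusion}

\begin{lemma}[Short range]\label{lem:SR}
	If $R=\sqrt2$, then
	\begin{equation}\label{eq:dense}
		T[\Psi]\ge|\alpha|\bigl(N^2/M-N\bigr).
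	\end{equation}
	If $0<R\le\sqrt2$ and $\Lambda:=\ln(\sqrt2/R)$, then
	\begin{equation}\label{eq:dilute}
		T[\Psi]\ge\frac{|\alpha|}{2+2|\alpha|(1+\Lambda)}\,(N-M).
	\end{equation}
\end{lemma}

\begin{proof}
	If $R=\sqrt2$, any two particles in the same square are closer than $R$. So \eqref{eq:dense} follows from \eqref{eq:short} and $\sum_Qn_Q(n_Q-1)\ge N^2/M-N$.

	For \eqref{eq:dilute} we may assume that $\alpha\ne0$. We first prove a crude form of Dyson's lemma \cite{Dyson,LieYng}: for $\by\in Q$ and real Lipschitz functions $u$,
	\begin{equation}\label{eq:dyson}
		\int_Qu^2\le\frac4{R^2}\int_{Q\cap B_R(\by)}u^2+2(1+\Lambda)\int_Q|\nabla u|^2 .
	\end{equation}
	It suffices to show this on each segment from $\by$ to $\partial Q$, with the measure $r\,dr$. Let $b\le\sqrt2$ be the length of the segment. If $b\le R$, the claim is trivial because $4/R^2\ge1$. Otherwise, for $r,s\in(0,b)$, the Cauchy--Schwarz inequality and $|\ln(r/s)|\le\ln(b/r)+\ln(b/s)$ give
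	$$
		u(r)^2\le2u(s)^2+2\Bigl(\ln\frac br+\ln\frac bs\Bigr)\int_0^bu'(t)^2\,t\,dt .
	$$
	Average this over $r\in(0,b)$ with the weight $2r/b^2$, and over $s\in(0,R)$ with the weight $2s/R^2$. The two logarithms have means $\frac12$ and $\frac12+\ln(b/R)\le\frac12+\Lambda$. Multiplying by $b^2/2\le1$ yields \eqref{eq:dyson}.

	Now apply \eqref{eq:dyson} to $|\Psi|$ as a function of $\bx_j$, on every square that contains another particle, with $\by$ the position of one such particle. Sum over these squares, integrate over the other variables, and sum over $j$. The left side becomes the expected number of particles that are not alone in their square, which is at least $N-M$. By \eqref{eq:short} and \eqref{eq:dia}, the right side is at most $\bigl(2/|\alpha|+2(1+\Lambda)\bigr)T[\Psi]$.
\end{proof}

\subsection{Long-range exclusion}

We use the Poincar\'e--Sobolev inequality on the four-dimensional unit cube $Q^2$ (see \cite[Chapter~8]{LieLos}): there is a constant $S$ such that
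\begin{equation}\label{eq:sobolev}
	\|\psi-\langle\psi\rangle\|_4\le S\|\nabla\psi\|_2
	\qquad\text{for }\psi\in H^1(Q^2),\quad\text{where }\langle\psi\rangle:=\int_{Q^2}\psi .
\end{equation}

\begin{lemma}[Long range]\label{lem:LR}
	There are universal constants $C_1,C'>0$ such that for all $R\ge0$,
	\begin{equation}\label{eq:LRext}
		T[\Psi]\ge C_1\,g(\alpha_*/40,12R)^2(1-12R)_+^3\,(N-M),
	\end{equation}
	and for $R=0$,
	\begin{equation}\label{eq:LRideal}
		T[\Psi]\ge\frac{4\pi\alpha_*}{(1+C'\sqrt{\alpha_*})^2}\,(N-M).
	\end{equation}
\end{lemma}

\begin{proof}
	We may assume that $\alpha_*>0$, $R<1/12$ and $N>M$. For $2\le n\le N$ and almost all positions of the last $N-n$ particles, Theorem~\ref{thm:hardy} gives a bound
	\begin{equation}\label{eq:W}
		T_n:=\sum_{j=1}^n\int_{Q^n}|D_j\Psi|^2\ge\frac1n\sum_{j<k\le n}\int_{Q^n}W(\bx_j,\bx_k)|\Psi|^2 ,
	\end{equation}
	with a function $0\le W\in L^{4/3}(Q^2)$ that we choose below. Put
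	$$
		m:=\int_{Q^2}W,\qquad \beta:=2S\,\|W\|_{4/3}/\sqrt m .
	$$
	For $\psi\in H^1(Q^2)$ write $\phi=\psi-\langle\psi\rangle$, so that $m\langle\psi\rangle=\int W\psi-\int W\phi$. By H\"older's inequality and \eqref{eq:sobolev},
	\begin{align*}
		m\|\psi\|_2\le m|\langle\psi\rangle|+m\|\phi\|_2
		&\le\sqrt m\,\|W^{1/2}\psi\|_2+2\|W\|_{4/3}\|\phi\|_4\\
		&\le\sqrt m\,\bigl(\|W^{1/2}\psi\|_2+\beta\|\nabla\psi\|_2\bigr).
	\end{align*}
	Apply this to $|\Psi|$ as a function of $(\bx_j,\bx_k)$. Then take the $L^2$ norm over the other $n-2$ variables in $Q$ and over the $n(n-1)/2$ pairs, giving each pair the weight $1/n$. By the triangle inequality, \eqref{eq:W} and \eqref{eq:dia},
	$$
		m\,\frac{n-1}{2}\int_{Q^n}|\Psi|^2\le(1+\beta)^2\,T_n .
	$$
	Sorting the configurations according to which particles lie in $Q$, and using the symmetry of $\Psi$ and $\sum_Q(n_Q-1)_+\ge N-M$, we obtain
	\begin{equation}\label{eq:count}
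		T[\Psi]=\sum_Q\sum_{n=1}^N\binom Nn\int_{(\R^2\setminus Q)^{N-n}}T_n
		\ge\frac{m}{2(1+\beta)^2}\,(N-M).
	\end{equation}
	It remains to choose $W$. Note that $d\bx_1\,d\bx_2=4\,d\bX\,d\br$.

	\smallskip
	{\bf Ideal case.} For $R=0$ we take $\kappa=0$ and $c=1$ in \eqref{eq:hardy2}. Since $g(\alpha_N,0)^2\ge2\alpha_*$, the bound \eqref{eq:W} holds with $W=2\alpha_*\delta^{-2}\1_{\{r<\delta\}}$. We have
	$$
		\int_{Q^2}W^p=4\pi(2\alpha_*)^p\int_Q\delta^{2-2p}\,d\bX,
	$$
	which is finite for $1\le p<3/2$. Hence $m=8\pi\alpha_*$ and $\beta=C'\sqrt{\alpha_*}$ with $C'$ universal, and \eqref{eq:count} is \eqref{eq:LRideal}.

	\smallskip
	{\bf Extended case.} For $0\le R<1/12$ we take $\kappa=1/2$ and $c=\sqrt\kappa/40$. Put $G:=g(\alpha_*/40,12R)$, so that $0<G\le g(1,0)=j_1'$. The set
	$$
		\Sigma:=\bigl\{(\bx_1,\bx_2)\in Q^2:\ \delta>\tfrac14+3R,\ \ 3R<r<\tfrac14\bigr\}
	$$
	has measure
	$$
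		|\Sigma|=4\bigl(\tfrac12-6R\bigr)^2\,\pi\bigl(\tfrac1{16}-9R^2\bigr)\ge\tfrac{\pi}{16}(1-12R)^3 .
	$$
	On $\Sigma$ we have $\1_A=1$, $\delta\le1/2$ and $3R/(\delta-3R)\le12R$. As $g$ is non-decreasing in $\nu$ and non-increasing in $\gamma$ (Proposition~\ref{prop:g}), the bound \eqref{eq:W} holds with $W=2G^2\1_\Sigma$. Then $m=2G^2|\Sigma|$ and $\beta=2\sqrt2\,SG|\Sigma|^{1/4}\le2\sqrt2\,Sj_1'$, so \eqref{eq:count} gives \eqref{eq:LRext}.
\end{proof}

\section{The homogeneous anyon gas}\label{sec:gas}

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
	Cover $Q_0$ by $M=\lceil|Q_0|^{1/2}\rceil^2$ unit squares, so that $N/M\to\bar\varrho$ in the thermodynamic limit. By scaling, we may choose $\bar\varrho$ freely as long as $\bar\gamma$ is kept fixed.

	First take $\bar\varrho=2$, so that $R=\bar\gamma/\sqrt2$ and $(N-M)/(\bar\varrho N)\to1/4$. Then \eqref{eq:LRideal} gives \eqref{eq:ideal}, and \eqref{eq:LRext} gives $e\ge C_1\eLR/(4\pi)$. To prove \eqref{eq:gas} it therefore suffices to show that
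	\begin{equation}\label{eq:eSR}
		e\ge\frac{\eSR}{200\pi}\qquad\text{for }\bar\gamma>0,
	\end{equation}
	and to average the two bounds.

	If $0<\bar\gamma<3/2$, we keep $\bar\varrho=2$. Then $\Lambda=\ln(2/\bar\gamma)>1/4$ and $2(1-\bar\gamma^2/4)^{-1}<5$. By \eqref{eq:dilute} and $K_\alpha\ge2$,
	$$
		e\ge\frac{|\alpha|}{8+8|\alpha|(1+\Lambda)}\ge\frac{|\alpha|}{40(1+|\alpha|\Lambda)},
	\qquad
		\eSR\le\frac{5\pi|\alpha|}{1+|\alpha|\Lambda}.
	$$
	If $\bar\gamma\ge3/2$, we take $\bar\varrho=\bar\gamma^2/2$, so that $R=\sqrt2$. Then \eqref{eq:dense} gives $e\ge|\alpha|(1-2/\bar\gamma^2)\ge|\alpha|/9$, while $\eSR\le2\pi|\alpha|$ by its definition. In both cases \eqref{eq:eSR} follows.
\end{proof}

\appendix
\section{Properties of the Bessel eigenvalue}\label{app:bessel}

The following facts are those of \cite[Appendix~A]{LarLun}. The argument for $j_\nu'\ge\sqrt{2\nu}$ is essentially the one given there.

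\begin{proposition}\label{prop:g}
	The function $g(\nu,\gamma)$ is non-increasing in $\gamma$ and satisfies \eqref{eq:gprops}.
\end{proposition}

\begin{proof}
	Since $g(0,\cdot)=0$, we may fix $\nu>0$, and we write $g_\gamma=g(\nu,\gamma)$. The bound $r\le1$ and a constant trial function in \eqref{eq:g} give $\nu\le g_\gamma\le\nu/\gamma$ for $\gamma<1$. This settles the limit $\gamma\to1$.

	By Sturm--Liouville theory, the infimum \eqref{eq:g} is attained at a positive solution $v_\gamma$ of
	$$
		(rv')'=r\bigl(\nu^2/r^2-g_\gamma^2\bigr)v
	$$
	for which $rv'$ vanishes at both endpoints. For $\gamma=0$ it is a multiple of $J_\nu(j_\nu'r)$, and $g_0=j_\nu'$. The right side of the equation can change sign only from positive to negative. Hence $rv_\gamma'\ge0$, that is, $v_\gamma$ is non-decreasing. For $0\le\eta<\gamma<1$, Green's identity on $(\gamma,1)$ gives
	$$
		g_\eta^2-g_\gamma^2=\frac{\gamma\,v_\eta'(\gamma)\,v_\gamma(\gamma)}{\int_\gamma^1v_\eta v_\gamma\,r\,dr},
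		\qquad\text{and hence}\qquad
		0\le g_\eta^2-g_\gamma^2\le\frac{\gamma\,v_\eta'(\gamma)}{\int_\gamma^1v_\eta\,r\,dr}.
	$$
	This proves the monotonicity, and with it $g_\gamma\le j_\nu'$. For $\eta=0$ the last quotient is $O(\gamma^\nu)$, which gives the limit $\gamma\to0$. Finally, for $v=v_0$,
	$$
		\nu v(1)^2=\int_0^12\nu vv'\,dr
		\le\int_0^1\Bigl(v'^2+\frac{\nu^2}{r^2}v^2\Bigr)r\,dr
		=g_0^2\int_0^1v^2r\,dr\le\frac{g_0^2}{2}\,v(1)^2,
	$$
	so that $j_\nu'=g_0\ge\sqrt{2\nu}$.
\end{proof}

\end{document}
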